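\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\mres}{\llcorner}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Collapsed regions of soap films]{A short proof of the smoothness of collapsed regions\\ in the soap film capillarity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

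\begin{abstract}
King, Maggi and Stuvard proved that the exterior collapsed region of a generalized minimizer in the soap film capillarity model is a smooth minimal hypersurface away from a rectifiable set of codimension at least seven. We give a short proof of their theorem in all dimensions. One comparison, made on the minimizing sequence, reduces it to the standard theory of almost minimizers of perimeter. We also deduce that the collapsed region is locally an area minimizing boundary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
In the model of \cite{kms1}, a soap film is a region of prescribed volume whose boundary spans a wire frame and has least area. Along a minimizing sequence, parts of the region may collapse onto a surface of multiplicity two. King, Maggi and Stuvard \cite{kms3} showed that, away from the liquid, this surface has none of the $Y$- and $T$-singularities of Plateau's problem: its singular set obeys the bounds known for area minimizing boundaries. The purpose of this paper is to obtain their result from one elementary construction of competitors, followed by the regularity theory for sets of almost minimal perimeter.

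\subsection{The model and its generalized minimizers}
Let $W\subset\R^{n+1}$ be compact, $n\ge1$, and let $\Om=\R^{n+1}\setminus W$. Fix a non-empty family $\C$ of smooth embeddings $\mathbb S^1\to\Om$ which contains every smooth embedding homotopic in $\Om$ to one of its members. A relatively closed set $S\subset\Om$ is {\bf $\C$-spanning} if it meets every $\g\in\C$. Let $\ell$ be the infimum of $\H^n(S)$ over such sets, and write $I_\tau(W)$ for the closed $\tau$-neighborhood of $W$. The hypotheses of \cite{kms3} are
\begin{equation}\label{hyp}
\ell<\infty,\qquad \pa\Om\text{ is smooth},\qquad \R^{n+1}\setminus I_\tau(W)\text{ is connected for all small }\tau>0.
\end{equation}
We call an open set $F\subset\Om$ {\bf admissible} if $\pa F$ is $\H^n$-rectifiable (this includes $\H^n(\pa F)<\infty$) and $\Om\cap\pa F$ is $\C$-spanning. The {\bf soap film capillarity problem} at volume $\e>0$ is
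\begin{equation}\label{psi}
\psi(\e)=\inf\big\{\H^n(\Om\cap\pa F): F\text{ is admissible},\ |F|=\e\big\}.
\end{equation}
Consider a $\C$-spanning, $\H^n$-rectifiable set $K$ and an open set $E\subset\Om$ such that $|E|=\e$ and $\Om\cap\cl(\pa^*E)=\Om\cap\pa E\subset K$. The pair $(K,E)$ is a {\bf generalized minimizer} of $\psi(\e)$ if
\[
\F(K,E):=\H^n(\Om\cap\pa^*E)+2\,\H^n(K\setminus\pa^*E)=\psi(\e)
\]
and if some minimizing sequence $\{E_j\}_j$ for \eqref{psi} satisfies, with $K_j=\Om\cap\pa E_j$,
\begin{equation}\label{conv}
E_j\to E\ \text{ in }L^1(\Om),\qquad
\H^n\mres K_j\weakstar \H^n\mres(\Om\cap\pa^*E)+2\,\H^n\mres(K\setminus\pa^*E)\ \text{ in }\Om.
\end{equation}
For existence we refer to \cite{kms1,kms2}. As in those papers and in \cite{kms3}, $K$ is understood to be the support in $\Om$ of the limit measure; otherwise one could add stray points to it.

\subsection{Regularity of the exterior collapsed region}
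The {\bf exterior collapsed region} is the set $K\setminus\cl(E)$. The following is the main theorem of \cite{kms3}.

\begin{theorem}[King--Maggi--Stuvard]\label{t:main}
Let \eqref{hyp} hold and let $(K,E)$ be a generalized minimizer of $\psi(\e)$. There is a relatively closed set $\Sigma\subset K\setminus\cl(E)$ such that $K\setminus(\cl(E)\cup\Sigma)$ is a smooth, embedded, stable minimal hypersurface. The set $\Sigma$ is empty if $1\le n\le6$, locally finite in $\Om\setminus\cl(E)$ if $n=7$, and countably $(n-7)$-rectifiable if $n\ge8$.
\end{theorem}

Adding the strict maximum principle to the proof gives a more precise description. It contains the Minkowski estimate which is obtained by a separate argument in the last section of \cite{kms3}.

\begin{theorem}[Local area minimality]\label{t:local}
In the setting of Theorem \ref{t:main}, each point of $K\setminus\cl(E)$ is the center of a ball $B'$ such that $K\cap B'=\cl(\pa^*U)\cap B'$ for a set $U$ which minimizes perimeter in $B'$. In particular, if $n\ge7$, then $\Sigma$ has locally finite $(n-7)$-dimensional upper Minkowski content in $\Om\setminus\cl(E)$.
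\end{theorem}

\subsection{Outline of the proof of Theorem \ref{t:main}}
We work in a ball $B\Subset\Om\setminus\cl(E)$.

\medskip
\noindent{\bf Step one (a comparison inequality):} The components of $B\setminus K_j$ converge to a partition of $B$ into sets $U^i$, which we call chambers. Given other disjoint sets $A^i$ which agree with them near $\pa B$, we smooth the $A^i$, fill the space between them with liquid, and attach the result to $E_j$ across a sphere. This bounds $2\,\H^n(K\cap B)$ by the sum of the perimeters of the $A^i$ plus a volume term.

\medskip
\noindent{\bf Step two (each chamber almost minimizes perimeter):} We test this inequality by shrinking one chamber, and then by enlarging it.

\medskip
\noindent{\bf Step three (conclusion):} A chamber has density $1/2$ at its regular boundary points. So exactly two chambers meet at each point of $K$ outside their singular sets, and near such a point $K$ is a smooth minimal hypersurface.

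\medskip
\noindent{\bf Discussion of earlier work:} The proof in \cite{kms3} builds its competitors by thickening deformations of the limit set $K$. This calls for a new criterion for Minkowski regularity, density bounds up to $\pa\Om$, and one-sided neighborhoods of $K$, and it yields Almgren minimality. A second construction excludes $Y$-points. The conclusion then comes from the theorems of Taylor \cite{taylor}, Simon \cite{simon93}, and Schoen--Simon or Wickramasekera \cite{ss,wic}. None of these tools is used here. As in \cite{kms3}, rectifiability for $n\ge8$ rests on \cite{nv}, and stability on the minimality under diffeomorphisms proved in \cite{kms1}.

The idea of showing that each chamber almost minimizes perimeter is due to Maggi, Novack and Restrepo \cite{mnr}, and steps two and three follow their strategy. Their regularity theorem also covers the points where $K$ meets the liquid. It concerns a different problem, in which $K\cup E$ is required to span, and is built on a measure-theoretic theory of spanning, with essential partitions and closure theorems. Within that theory Novack \cite{novack} proved a general approximation theorem for collapsed competitors, and noted that it can replace the approximation arguments of \cite{kms3}. Wellington \cite{wellington} applies the chamber strategy to wet clusters, and writes their relaxed energy as the sum of the perimeters of the dry chambers. Wetting and collapsing are studied further in \cite{mnr2}, which we have not been able to consult in full.

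The simplification offered here lies in step one. Since the chambers and the competitors both come from the minimizing sequence, we never approximate $(K,E)$ and need no relaxed problem. The spanning condition is checked on closed sets, directly from its definition.

\medskip
\noindent{\bf Organization of the paper:} Section \ref{s:notation} fixes the notation. The three steps occupy sections \ref{s:comparison}, \ref{s:chambers} and \ref{s:regularity}. Theorem \ref{t:local} is proved in section \ref{s:local}.

\section{Notation and terminology}\label{s:notation}

\noindent{\bf Sets and measures:} We write $|A|$ for Lebesgue measure, $\H^n$ for Hausdorff measure, $\cl(A)$ for closure and $B_r(x)$ for open balls, with $B_r=B_r(0)$. Curves are identified with their images.

\medskip
\noindent{\bf Sets of finite perimeter:} The following facts can be found in \cite{afp,maggi}. If $A$ has finite perimeter and $\pa^*A$ is its reduced boundary, then $P(A;H)=\H^n(H\cap\pa^*A)$ for Borel sets $H$, and $P(A)=P(A;\R^{n+1})$. An open set $A$ with $\H^n(\pa A)<\infty$ has finite perimeter. Perimeter in an open set $O$ is lower semicontinuous under $L^1$-convergence, and
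\begin{equation}\label{submod}
P(A\cap A';O)+P(A\cup A';O)\le P(A;O)+P(A';O).
\end{equation}
A set $A$ of finite perimeter has density $1/2$ at every point of $\pa^*A$, and density $0$ or $1$ at $\H^n$-a.e.\ other point. Hence, if $\{A^i\}_i$ are countably many disjoint sets of finite perimeter, no point lies in three of their reduced boundaries, so that
\begin{equation}\label{count}
\sum_iP(A^i;O)\le2\,\H^n\Big(O\cap\bigcup_i\pa^*A^i\Big).
\end{equation}

\section{Minimality with respect to families of chambers}\label{s:comparison}

From now on we fix $(K,E)$, a minimizing sequence $\{E_j\}_j$ satisfying \eqref{conv}, and a ball $B=B_R\Subset\Om\setminus\cl(E)$, whose center we take as the origin. Since $|K_j|=0$, we have
\begin{equation}\label{inB}
\H^n(K_j)\to\psi(\e)<\infty,\qquad |B\cap\cl(E_j)|\to0,\qquad \H^n\mres K_j\weakstar2\,\H^n\mres K\ \text{ in }B.
\end{equation}

Let $U_j^1,U_j^2,\dots$ be the connected components of $B\setminus K_j$ in order of decreasing volume, followed by empty sets if there are only finitely many. We pass to the limit by the usual compactness argument for partitions, cf.\ \cite[Section 4.4]{afp}. By \eqref{count}, $\sum_iP(U^i_j)\le2\,\H^n(K_j\cup\pa B)$, which is bounded in $j$. As $|U_j^i|\le|B|/i$, the isoperimetric inequality gives
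\[
\sum_{i>N}|U_j^i|\le\Big(\frac{|B|}N\Big)^{1/(n+1)}\sum_i|U_j^i|^{n/(n+1)}\le C\,N^{-1/(n+1)},
\]
with $C$ independent of $j$ and $N$. Along a subsequence we therefore have $U_j^i\to U^i$ in $L^1$ for every $i$, where the $U^i$ have finite perimeter and, after changes on null sets, form a partition of $B$. These are the {\bf chambers}. For any ball $B'\Subset B\setminus K$ we have $P(U^i;B')\le\liminf_j\H^n(K_j\cap B')=0$. Thus
\begin{equation}\label{offK}
\text{each $U^i$ has density $0$ or $1$ at every point of $B\setminus K$.}
\end{equation}
In particular $B\cap\pa^*U^i\subset K$.

\begin{theorem}[Comparison inequality]\label{t:comparison}
There is $\Lambda>0$ with the following property. Let $\{A^i\}_{i\ge1}$ be disjoint subsets of $B$ of finite perimeter, and suppose that there is $s\in(0,R)$ with $A^i\setminus B_s=U^i\setminus B_s$ for all $i$. Then
\begin{equation}\label{comparison}
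2\,\H^n(K\cap B)\le\sum_iP(A^i;B)+\Lambda\,\Big|B\setminus\bigcup_iA^i\Big|.
\end{equation}
\end{theorem}

We use three lemmas, which are proved after the theorem. Each is a version of a known fact: the approximation by level sets of mollifications \cite[Theorem 3.42]{afp}, the arc lemma of \cite[Lemma 10]{dlgm} and \cite[Lemma 2.2]{kms1}, and Almgren's volume-fixing variations \cite[Section 29.6]{maggi}.

\begin{lemma}[Smoothing]\label{l:smooth}
Let $A^1,\dots,A^N$ be disjoint bounded sets of finite perimeter. There are bounded open sets $V_j^i$ with smooth boundary such that $V_j^i\to A^i$ in $L^1$, the closures of $V_j^1,\dots,V_j^N$ are pairwise disjoint for each $j$, and
\[
\limsup_{j\to\infty}\sum_{i=1}^N\H^n(H\cap\pa V_j^i)\le\sum_{i=1}^NP(A^i;H)\qquad\text{for every compact set }H.
\]
\end{lemma}

\begin{lemma}[Arcs]\label{l:arcs}
No curve of $\C$ is contained in $B$. If $S$ is $\C$-spanning, $r<R$, and $\g\in\C$ satisfies $\g\cap S\subset B_r$, then some component of $\g\cap B_r$ has its endpoints in different components of $B\setminus S$.
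\end{lemma}

\begin{lemma}[Fixing the volume]\label{l:volume}
There is $\Lambda>0$ such that, for all large $j$ and every admissible $F$ with $F\setminus B=E_j\setminus B$,
\[
\psi(\e)\le\H^n(\Om\cap\pa F)+\Lambda\,\big||F|-\e\big|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:comparison}]
Fix $\eta>0$, and choose $N$ with $\sum_{i>N}|U^i|<\eta\,(R-s)$ and $\sum_{i>N}|A^i|<\eta$. Let $V_j^i$, $i\le N$, be given by Lemma \ref{l:smooth}. Below, $C$ denotes constants depending only on $n$.

\medskip
\noindent{\it Step one: choice of a sphere.} The set
\[
Z_j=\big(B\cap\cl(E_j)\big)\cup\Big(B\setminus\bigcup_{i\le N}\big(U_j^i\cap V_j^i\big)\Big)
\]
is relatively closed in $B$. Both $U_j^i$ and $V_j^i$ converge to $U^i$ in $B\setminus B_s$. So Fatou's lemma and \eqref{inB} give
\[
\int_s^R\liminf_{j\to\infty}\H^n(Z_j\cap\pa B_r)\,dr\le\lim_{j\to\infty}|Z_j\setminus B_s|\le\sum_{i>N}|U^i|<\eta\,(R-s).
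\]
We fix $r\in(s,R)$ and a subsequence along which $\H^n(Z_j\cap\pa B_r)<\eta$. By the definition of $\H^n$, the compact set $Z_j\cap\pa B_r$ can be covered by finitely many open balls with radii $\rho_k\le1$ and $\sum_k\rho_k^n\le C\eta$. Their union $D_j$ satisfies
\begin{equation}\label{D}
Z_j\cap\pa B_r\subset D_j,\qquad |D_j|+\H^n(\pa D_j)+\H^n(D_j\cap\pa B_r)\le C\eta.
\end{equation}

\medskip
\noindent{\it Step two: the competitor.} The sets $Y_j^i=\cl(V_j^i)\setminus D_j$, $i\le N$, are compact and pairwise disjoint. A point of $Y_j^i\cap\pa B_r$ is not in $Z_j$, so it lies in $U_j^k\cap V_j^k$ for some $k\le N$, and necessarily $k=i$. Hence
\begin{equation}\label{match}
Y_j^i\cap\pa B_r\subset U_j^i.
\end{equation}
Define the open sets
\[
G_j=B_r\setminus\bigcup_{i\le N}Y_j^i,\qquad F_j=\big(E_j\setminus\cl(B_r)\big)\cup G_j.
\]
We claim that
\begin{equation}\label{bdry}
\pa F_j\subset\big(\pa E_j\setminus\cl(B_r)\big)\ \cup\ \bigcup_{i\le N}\big(B_r\cap\pa V_j^i\big)\ \cup\ \pa D_j\ \cup\ \big(D_j\cap\pa B_r\big).
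\end{equation}
Away from $\pa B_r$ this follows from the definition of $F_j$. A point of $\pa B_r\setminus\cl(D_j)$ is not in $Z_j$, so it lies in one of the open sets $V_j^i\setminus(\cl(E_j)\cup\cl(D_j))$. These do not meet $F_j$, so the point is not in $\pa F_j$. This proves \eqref{bdry}, which shows in particular that $\pa F_j$ is $\H^n$-rectifiable.

\medskip
\noindent{\it Step three: $F_j$ is admissible.} Suppose that $\g\in\C$ misses $\pa F_j$. Then $\g$ misses $\pa G_j$, which is a subset of $\pa F_j$. As $\g$ is connected and is not contained in $B$ (Lemma \ref{l:arcs}), it misses $\cl(G_j)$. Therefore
\[
\g\cap\cl(B_r)\subset\bigcup_{i\le N}Y_j^i.
\]
By \eqref{match}, $\g$ misses $K_j$ on $\pa B_r$. It also misses $K_j$ outside $\cl(B_r)$, where $K_j$ coincides with $\Om\cap\pa F_j$. So $\g\cap K_j\subset B_r$. The closure of each component of $\g\cap B_r$ is connected, hence lies in a single $Y_j^i$, and by \eqref{match} both its endpoints lie in $U_j^i$. This contradicts Lemma \ref{l:arcs} for $S=K_j$.

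\medskip
\noindent{\it Conclusion.} By \eqref{D} and \eqref{bdry},
\begin{align*}
\H^n(\Om\cap\pa F_j)&\le\H^n(K_j)-\H^n(K_j\cap B_s)+\sum_{i\le N}\H^n(B_r\cap\pa V_j^i)+C\eta,\\
\big||F_j|-\e\big|&\le|E_j\cap B|+\Big|B\setminus\bigcup_{i\le N}V_j^i\Big|+C\eta.
\end{align*}
We insert these bounds in Lemma \ref{l:volume} and let $j\to\infty$, using \eqref{inB} and Lemma \ref{l:smooth} with $H=\cl(B_r)$. The term $\psi(\e)$ cancels, and what remains is
\[
2\,\H^n(K\cap B_s)\le\liminf_{j\to\infty}\H^n(K_j\cap B_s)\le\sum_iP(A^i;B)+\Lambda\,\Big|B\setminus\bigcup_iA^i\Big|+C\,(1+\Lambda)\,\eta.
\]
The hypothesis on $\{A^i\}_i$ persists when $s$ increases, so we may let $\eta\to0$ and then $s\to R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:smooth}]
Let $u_k^i$ be the convolution of $1_{A^i}$ with a standard mollifier at scale $1/k$. Put $p=\sum_iP(A^i)$ and $g(t)=\liminf_k\sum_iP(\{u_k^i>t\})$. For $t\in(0,1)$ we have $\{u_k^i>t\}\to A^i$ in $L^1$, so $g(t)\ge p$. By Fatou's lemma and the coarea formula,
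\[
\int_0^1g(t)\,dt\le\liminf_{k\to\infty}\sum_i\int|\nabla u_k^i|\le p.
\]
Thus $g=p$ almost everywhere. By Sard's theorem we can choose $t\in(1/2,1)$ with $g(t)=p$ which is a regular value of all the $u_k^i$. Set $V_j^i=\{u_{k_j}^i>t\}$ along a subsequence with $\sum_iP(V_j^i)\to p$. The closures are disjoint because $\sum_iu_k^i\le1<2t$. The estimate on $H$ follows from lower semicontinuity in the open set $\R^{n+1}\setminus H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:arcs}]
If $B$ contained a curve of $\C$, then every circle in $B$ would belong to $\C$. Every $\C$-spanning set would then contain $B$, contradicting $\ell<\infty$.

Suppose that the second assertion fails. The components of $\g\cap B_r$ are open arcs with endpoints in $\pa B_r\setminus S$, and finitely many of them cover the compact set $\g\cap S$. Replace each of these by a path in $B\setminus S$ with the same endpoints. We get a loop $\sigma$ in the open set $\Om\setminus S$, homotopic to $\g$ in $\Om$ because $B$ is convex. If $n\ge2$, a small perturbation makes $\sigma$ a smooth embedding. This is a curve of $\C$ which misses $S$, a contradiction.

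If $n=1$, we remove the crossings by hand. Choose $r'\in(r,R)$ so that $B_{r'}$ contains the new paths and $\pa B_{r'}$ is transversal to $\g$. Then $\g\cap\cl(B_{r'})$ consists of finitely many disjoint arcs, and $\sigma$ joins the two ends of each of them through $B_{r'}\setminus S$. Among all systems of polygonal paths in general position which join the same pairs through $B_{r'}\setminus S$, take one with the fewest double points. No path crosses itself, since we could erase a loop. Two paths cross an even number of times, since their ends do not alternate on $\pa B_{r'}$. If they crossed at two points, we could exchange their portions between these points and cut the resulting corners, removing two double points. So the paths are simple and disjoint. Together with $\g\setminus B_{r'}$ they form a simple loop in $\Om\setminus S$ homotopic to $\g$ in $\Om$, and smoothing its corners gives the same contradiction.
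\end{proof}

\begin{proof}[Proof of Lemma \ref{l:volume}]
By \eqref{hyp}, $\Om$ is connected. Since $0<|E|<|\Om|$, the distributional gradient of $1_E$ is not zero in $\Om$, while it vanishes near $\cl(B)$. So there is $X\in C_c^\infty(\Om\setminus\cl(B);\R^{n+1})$ with $\int_E\Div X=2$. For $|t|\le t_0$, with $t_0$ small, the maps $f_t=\mathrm{id}+tX$ are diffeomorphisms which preserve $\Om$. They preserve admissibility, because $f_t^{-1}\circ\g\in\C$ whenever $\g\in\C$. As $F=E_j$ near the support of $X$, after decreasing $t_0$ we have, for all large $j$ and all $|t|\le t_0$,
\begin{gather*}
\frac d{dt}|f_t(F)|=\int_{E_j}\Div X+{\rm O}(t)\ge1,\\
\H^n(\Om\cap\pa f_t(F))\le\H^n(\Om\cap\pa F)+C\,|t|\,\H^n(K_j),
\end{gather*}
with constants independent of $j$ and $F$. Let $\delta=\big||F|-\e\big|$. If $\delta\le t_0$, then $|f_t(F)|=\e$ for some $|t|\le\delta$, and the claim holds for $\Lambda\ge C\sup_j\H^n(K_j)$. If $\delta>t_0$, it holds for $\Lambda\ge\psi(\e)/t_0$.
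\end{proof}

\begin{remark}
The energy in \eqref{psi} counts $\pa F\setminus\pa^*F$ once, whereas $\F$ counts it twice. Read literally, this allows one to obtain a sheet at half its intended cost by letting tiny balls accumulate on it. We take no advantage of this. In $\cl(B_r)$, the set $\pa F_j\setminus\pa^*F_j$ lies in the last two sets of \eqref{bdry}, whose area is at most $C\eta$. The proof is therefore unchanged if such boundary parts are counted twice in \eqref{psi} and \eqref{conv}.
\end{remark}

\section{Almost minimality of the chambers}\label{s:chambers}

We now apply \eqref{comparison} to three families $\{A^i\}_i$.

\begin{theorem}\label{t:chambers}
The sets $\pa^*U^i$ cover $\H^n$-almost all of $K\cap B$. Moreover, if $U$ is a chamber and $V$ is a set of finite perimeter with $U\Delta V\Subset B$, then
\begin{equation}\label{almost}
P(U;B)\le P(V;B)+\Lambda\,|U\setminus V|.
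\end{equation}
\end{theorem}

\begin{proof}
With $A^i=U^i$, inequalities \eqref{comparison} and \eqref{count} give
\[
2\,\H^n(K\cap B)\le\sum_iP(U^i;B)\le2\,\H^n\Big(B\cap\bigcup_i\pa^*U^i\Big).
\]
Since $B\cap\pa^*U^i\subset K$, both are equalities, and the first assertion follows. Now let $U=U^k$.

\medskip
\noindent{\it Shrinking a chamber.} Take $A^k=U\cap V$ and $A^i=U^i$ for $i\ne k$. The left side of \eqref{comparison} equals $\sum_iP(U^i;B)$, so the other chambers cancel and
\begin{equation}\label{in}
P(U;B)\le P(U\cap V;B)+\Lambda\,|U\setminus V|.
\end{equation}

\medskip
\noindent{\it Enlarging a chamber.} Let $T=U\cup V$, and take the partition of $B$ given by $A^k=T$ and $A^i=U^i\setminus T$ for $i\ne k$. We claim that, up to an $\H^n$-null set,
\[
B\cap\bigcup_i\pa^*A^i\ \subset\ \pa^*T\cup(K\setminus\pa^*U).
\]
It is enough to consider a point $x\in B\cap\pa^*A^i$ at which $T$ has density $0$ or $1$. Since $A^i$ has density $1/2$ at $x$, we have $i\ne k$, and the density of $T$ is $0$. Then $U$ has density $0$ at $x$, so $x\notin\pa^*U$. Also $U^i$ has density $1/2$ at $x$, so $x\in K$ by \eqref{offK}. This proves the claim. By \eqref{comparison} and \eqref{count},
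\[
2\,\H^n(K\cap B)\le2\,P(T;B)+2\,\H^n(K\cap B)-2\,P(U;B),
\]
that is, $P(U;B)\le P(U\cup V;B)$. Adding this to \eqref{in} and using \eqref{submod}, we obtain \eqref{almost}.
\end{proof}

\section{Regularity theory and proof of Theorem \ref{t:main}}\label{s:regularity}

\subsection{Almost minimizers of perimeter}
A set $U$ of finite perimeter is a {\bf $\Lambda$-minimizer} in a ball $O$ if $P(U;O)\le P(V;O)+\Lambda\,|U\Delta V|$ whenever $U\Delta V\Subset O$. When $\Lambda=0$ we say that $U$ {\bf minimizes perimeter} in $O$. The next statement collects results of De Giorgi, Simons, Federer, Tamanini and Naber--Valtorta.

\begin{theorem}\label{t:classical}
Let $U$ be a $\Lambda$-minimizer in a ball $O\subset\R^{n+1}$. Set $M=O\cap\cl(\pa^*U)$ and $\Sing(U)=M\setminus\pa^*U$.
\begin{enumerate}
\item[(i)] If $x\in M$, $B_\rho(x)\Subset O$ and $\Lambda\rho<1$, then $B_\rho(x)\cap U$ and $B_\rho(x)\setminus U$ both have volume at least $c(n)\,\rho^{n+1}$, where $c(n)>0$.
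\item[(ii)] If $x\in M$ and $\rho_h\to0^+$, a subsequence of $(U-x)/\rho_h$ converges locally in $L^1$, together with its perimeter measures, to a cone which minimizes perimeter in every ball.
\item[(iii)] $\Sing(U)$ is empty if $n\le6$, locally finite in $O$ if $n=7$, and countably $(n-7)$-rectifiable if $n\ge8$.
\item[(iv)] If $\Lambda=0$, then $M$ is a smooth embedded minimal hypersurface near each point of $O\cap\pa^*U$.
\end{enumerate}
\end{theorem}

Apart from rectifiability, all this is in \cite[Chapters 21 and 26--28]{maggi}. Rectifiability is a case of \cite[Theorem 1.5]{nv}: for an integral varifold with bounded mean curvature, the points where no tangent cone is invariant along a $(k+1)$-dimensional subspace form a countably $k$-rectifiable set. Indeed, the varifold carried by $\pa^*U$ has mean curvature at most $\Lambda$, and its tangent cones are the boundaries of the cones in (ii). At a point of $\Sing(U)$ these cones are not half-spaces. As every minimizing cone in $\R^7$ is flat, they cannot be invariant along a subspace of dimension $n-6$.

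\subsection{Counting the chambers at a point}
By Theorem \ref{t:chambers}, every chamber is a $\Lambda$-minimizer in $B$. Set
\[
M^i=B\cap\cl(\pa^*U^i),\qquad J(x)=\{i: x\in M^i\}.
\]

\begin{lemma}\label{l:two}
The family $\{M^i\}_i$ is locally finite in $B$, and its union is $K\cap B$. Each $x\in K\cap B$ is the center of a ball $B'\subset B$ which is filled, up to a null set, by the chambers $U^i$ with $i\in J(x)$. If $J(x)$ has exactly two elements and $i\in J(x)$, then $U^i$ minimizes perimeter in $B'$ and $K\cap B'=M^i\cap B'$.
\end{lemma}

\begin{proof}
Let $s<R$. By Theorem \ref{t:classical}(i), the chambers with $M^i\cap B_s\ne\emptyset$ have volume bounded below by a positive constant, so there are finitely many of them. Hence $\bigcup_iM^i$ is a relatively closed subset of $K\cap B$. It has full measure by Theorem \ref{t:chambers}, and $K$ is the support of $\H^n\mres K$ in $\Om$, so it equals $K\cap B$.

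Given $x\in K\cap B$, choose $B'$ disjoint from every $M^i$ with $i\notin J(x)$. The corresponding chambers have zero or full measure in $B'$. Full measure is excluded by Theorem \ref{t:classical}(i), because $J(x)\ne\emptyset$.

Suppose that $J(x)=\{i,k\}$ with $i\ne k$. Then $U^i$ and $U^k$ are complementary in $B'$ up to a null set, so $M^i$, $M^k$ and $K$ coincide there. Let $U^i\Delta V\Subset B'$. The volume term in \eqref{almost} vanishes when a chamber is enlarged, and therefore
\begin{align*}
P(U^i;B')&\le P(U^i\cup V;B'),\\
P(U^i;B')=P(U^k;B')&\le P\big(U^k\cup(U^i\setminus V);B'\big)=P(U^i\cap V;B').
\end{align*}
Adding these and using \eqref{submod} gives $P(U^i;B')\le P(V;B')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\Sigma$ be the set of points of $K\setminus\cl(E)$ having no neighborhood in which $K$ is a smooth embedded minimal hypersurface. It is relatively closed.

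Let $x\in K\cap B$ lie in none of the sets $\Sing(U^i)$. Each of the finitely many chambers with index in $J(x)$ has density $1/2$ at $x$, and these densities add up to $1$. So $J(x)$ has two elements, and $x\notin\Sigma$ by Lemma \ref{l:two} and Theorem \ref{t:classical}(iv). This shows that
\[
\Sigma\cap B\subset\bigcup_i\Sing(U^i).
\]
The union is locally finite in $B$, and $\Om\setminus\cl(E)$ is covered by countably many such balls. The assertions on $\Sigma$ now follow from Theorem \ref{t:classical}(iii).

For stability, recall from \cite[Theorem 1.6]{kms1} and \cite[Theorem 5.1]{kms2} that, under \eqref{hyp}, $\F(K,E)\le\F(f(K),f(E))$ for every diffeomorphism $f$ of $\Om$ with $|f(E)|=|E|$. A smooth, compactly supported normal field on $K\setminus(\cl(E)\cup\Sigma)$ extends to a field with compact support in $\Om\setminus(\cl(E)\cup\Sigma)$. Its flow fixes $E$, so it cannot decrease the area of $K\setminus\cl(E)$. The second variation is thus non-negative.
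\end{proof}

\section{Local area minimality and the Minkowski content of the singular set}\label{s:local}

It remains to show that only two chambers meet at a singular point as well. We use the following case of Simon's strict maximum principle \cite{simon87}: if $Q\subset Q'$ are cones in $\R^{n+1}$ with vertex $0$ which minimize perimeter in every ball, and if $0\in\cl(\pa^*Q)\cap\cl(\pa^*Q')$, then $|Q'\setminus Q|=0$.

\begin{proof}[Proof of Theorem \ref{t:local}]
Let $x\in K\cap B$. Blow up the finitely many chambers $U^i$, $i\in J(x)$, at $x$ along a common sequence of radii. By Theorem \ref{t:classical}(i) and (ii), we obtain minimizing cones $Q^i$ which partition $\R^{n+1}$ up to null sets, and each of them has positive volume and a complement of positive volume. So there are at least two, say $Q^i$ and $Q^k$. The maximum principle, applied to $Q^i\subset\R^{n+1}\setminus Q^k$, shows that there is no third. Lemma \ref{l:two} now gives the first assertion.

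By \cite[Theorem 1.6]{nv}, if $U$ minimizes perimeter in $B'$ and $B''\Subset B'$, then $|I_\rho(\Sing(U))\cap B''|\le C\rho^8$ for all small $\rho$, with $C$ independent of $\rho$. Since $\Sigma\cap B'\subset\Sing(U^i)$, this is the required bound on the Minkowski content.
\end{proof}

\end{document}
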